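\documentclass[reprint,prb,aps,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exact Solution of the Transverse Field Sherrington-Kirkpatrick Model with Itinerant Fermions and of the Mean Field Electron Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact single-site formula for the free energy of a mean field quantum glass whose random interactions do not commute. The model is the transverse field Sherrington-Kirkpatrick model in which the spins are the occupation numbers of spinless fermions that hop between the sites, at half filling. The formula is a Parisi variational principle, allowing for full replica symmetry breaking, maximized over a local Green function. It holds at every positive temperature and for all couplings. At zero hopping it reduces to the known formula for the spin model. At zero transverse field it gives the free energy of the disordered $t-V$ model of the electron glass on a random graph of mean degree $z$, up to an error of order $z^{-1/2}$. The proof replaces the hopping by independent fermionic baths, which removes the fermion signs. This step needs a convexity that real hopping lacks, and we reach real hopping by a continuation through a family of hopping and pairing ensembles.
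\end{abstract}

\maketitle

\section{Introduction}

Mean field models are the main source of controlled information about glassy phases. For the classical Sherrington-Kirkpatrick (SK) model~\cite{SK}, Parisi's solution~\cite{Parisi} is a theorem~\cite{Guerra,Talagrand,PanchenkoBook}. Quantum glasses are treated by combining this solution with dynamical mean field theory (DMFT)~\cite{BrayMoore,Georges}. Kiss, Zar\'and and Lovas~\cite{KZL} solved the resulting equations by quantum Monte Carlo, with full replica symmetry breaking, for two models. One is the SK model in a transverse field. The other is the disordered $t-V$ model of the electron glass~\cite{Pastor,Dalidovich,Lovas}. In both cases the equations come from replica or cavity arguments, and their exactness is taken as given.

For the spin model, much is now proved. The free energy has a thermodynamic limit~\cite{Crawford}, and glass order exists~\cite{Leschke}. Manai and Warzel~\cite{MW}, completing Ref.~\onlinecite{Adhikari}, established a Parisi formula in which the overlaps are kernels in imaginary time. They have since obtained the phase boundary of a self-overlap corrected version of the model, and results at large field~\cite{MW2}. These proofs use a path integral with positive weights, which makes the problem a classical spin glass with vector spins~\cite{PanchenkoVector,Chen}.

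No such representation is known when the random interactions fail to commute, as hopping and density interactions do. The extension of Parisi's theory to non-commuting interactions is singled out as open in Ref.~\onlinecite{MW}. Recent progress concerns the Sachdev-Ye-Kitaev model, which is not glassy~\cite{Anschuetz,Gamarnik,He}, and the best product state of a quantum spin glass~\cite{Bhattacharya}. We know of no proof of a Parisi formula for the free energy of a model with non-commuting random interactions.

Here we give such a proof for a model that combines the two glasses of Ref.~\onlinecite{KZL},
\begin{align}
H={}&-\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j-\sum_i h_i\sigma^z_i-h_T\sum_i\sigma^x_i\nonumber\\
&-\sum_{i<j}t_{ij}\,(c_i^\dagger c_j+c_j^\dagger c_i).
\label{eq:H}
\end{align}
The $c_i$ are spinless fermions on $N$ sites, and
\begin{equation*}
\sigma^z_i=2c_i^\dagger c_i-1,\qquad
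\sigma^x_i=i\eta_i\,(e^{-i\theta_i}c_i+e^{i\theta_i}c_i^\dagger),
\end{equation*}
where $\eta_i$ is an auxiliary Majorana operator with $\eta_i^2=1$. The variables $J_{ij}$, $t_{ij}$ and $h_i$ are centered Gaussians with variances $J^2/N$, $t^2/N$ and $h_z^2$, where $J>0$. The phases $\theta_i$ are uniform, and all these variables are independent. The operators $\sigma^x_i,\sigma^z_i$ obey the Pauli algebra. Hence $t=0$ is the transverse field SK model, while $h_T=0$ is the electron glass with random couplings.

Theorem~\ref{thm:main} gives the limiting free energy of \eqref{eq:H} at all parameter values. Theorem~\ref{thm:graph} shows that the same formula solves the $t-V$ model with uniform hopping and uniform repulsion, in the limit of large coordination.

Section~\ref{sec:dmft} defines the local problem and states the formula. Section~\ref{sec:interp} develops the interpolation that trades hopping for baths, and Sec.~\ref{sec:free} uses it to prove the formula. Section~\ref{sec:tV} treats the $t-V$ model, and Sec.~\ref{sec:disc} discusses the scope of the results. Three technical lemmas are proved in the Appendices.

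\section{Dynamical mean-field theory and the Parisi functional}\label{sec:dmft}

We measure all couplings in units of the temperature, so that imaginary time runs over $[0,1]$. We study the pressure
\begin{equation*}
p_N=\frac1N\,\E\ln\tr e^{-H},
\end{equation*}
where $\E$ averages over the disorder and the trace is normalized by $\tr 1=1$. The free energy per site is $-(p_N+\ln2)$. By the Efron-Stein inequality, $N^{-1}\ln\tr e^{-H}$ has variance $O(1/N)$, here and in the Gaussian variants below.

We write $(f,g)$ and $\|f\|$ for the scalar product and norm of $L^2[0,1]$. For operators on this space, $\|\cdot\|$ is the Hilbert-Schmidt norm.

\subsection{Local problem}

A trial Green function is a finite sum
\begin{equation}
G(\tau)=\sum_k r_k\,\frac{e^{-E_k\tau}}{1+e^{-E_k}},
\label{eq:G}
\end{equation}
where $\sum_k r_k\delta_{E_k}$ is a probability measure symmetric under $E\to-E$. It defines a single site coupled to a bath with hybridization function $t^2G$,
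\begin{equation*}
H_G=H_{\rm b}+t\sum_k\sqrt{r_k}\,(c^\dagger d_k+d_k^\dagger c)-h_T\sigma^x,
\end{equation*}
where $H_{\rm b}=\sum_kE_kd_k^\dagger d_k$.

\begin{lemma}\label{lem:pos}
There is a finite positive measure $\nu_G$ on paths $\xi:[0,1]\to\{\pm1\}$ such that, for every bounded function $y(\tau)$,
\begin{equation*}
\int\nu_G(d\xi)\,e^{(y,\xi)}
=\frac{\tr\,\mathrm{T}\,e^{-\int_0^1[H_G-y(\tau)\sigma^z]d\tau}}{\tr e^{-H_{\rm b}}}.
\end{equation*}
\end{lemma}

Here $\mathrm T$ denotes time ordering. The proof is in Appendix~\ref{app:pos}. For $t=0$ and for $h_T=0$, the measure $\nu_G$ consists of the segment weights of the transverse field expansion and the hybridization expansion, respectively~\cite{KZL,Werner}.

\subsection{Full replica symmetry breaking}

The order parameters are a self-overlap $\chi$ and an overlap function $Q(x)$, whose values are positive semidefinite trace class operators on $L^2[0,1]$. We take $Q$ to be an increasing step function, $Q(x)=Q_l$ for $x_l<x\le x_{l+1}$, with
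\begin{equation*}
Q_0\le\dots\le Q_n,\qquad 0=x_0<\dots<x_{n+1}=1,
\end{equation*}
and $n$ arbitrary.

Let $y_0,\dots,y_n$ be independent centered Gaussian fields in $L^2[0,1]$. The covariance of $y_0$ is $h_z^2|1\rangle\langle1|+J^2Q_0$, where $|1\rangle$ is the constant function. For $l\geq1$ the covariance of $y_l$ is $J^2(Q_l-Q_{l-1})$. For a finite measure $\nu$ on the unit ball of $L^2[0,1]$, define
\begin{align}
\phi_n(y)&=\ln\int\nu(d\xi)\,e^{(y,\xi)+\frac{J^2}{2}(\xi,[\chi-Q_n]\xi)},\nonumber\\
\phi_{l-1}(y)&=\frac1{x_l}\ln\E\,e^{x_l\phi_l(y+y_l)} .
\label{eq:flow}
\end{align}
The Parisi functional is
\begin{equation}
\mathcal P_\nu(\chi,Q)=\E\phi_0(y_0)-\frac{J^2}{4}\|\chi\|^2+\frac{J^2}{4}\int_0^1\!\|Q(x)\|^2dx .
\label{eq:P}
\end{equation}

\begin{theorem}\label{thm:main}
For all $J$, $t$, $h_z$ and $h_T$, the pressure of \eqref{eq:H} converges as $N\to\infty$ to
\begin{equation}
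p=\sup_G\,\sup_\chi\,\inf_Q\Big\{\mathcal P_{\nu_G}(\chi,Q)-\frac{t^2}{2}\|G\|^2\Big\}.
\label{eq:main}
\end{equation}
\end{theorem}

Equation~\eqref{eq:main} is the variational form of DMFT with replica symmetry breaking. The term $t^2\|G\|^2/2$ is that of the Landau functional for the Bethe lattice~\cite{Kotliar}, and stationarity in $G$ equates $G$ with the averaged Green function of the local problem. If $Q(x)$ is a constant kernel and $\chi$ depends only on the time difference, the fields $y_l$ are static. Then $\phi_n$ is the logarithm of the local partition function of Ref.~\onlinecite{KZL}, and \eqref{eq:flow} is the discrete form of the flow equation solved there.

For models with positive weights we use the following form of known results~\cite{PanchenkoVector,Chen,MW}. Appendix~\ref{app:parisi} derives it from the theorem for vector spins.

\begin{lemma}\label{lem:parisi}
For every nonzero finite measure $\nu$ on the unit ball of $L^2[0,1]$,
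\begin{equation*}
\frac1N\E\ln\!\int\prod_i\nu(d\xi_i)\,
e^{\sum_{i<j}J_{ij}(\xi_i,\xi_j)+\sum_ih_i(1,\xi_i)}
\end{equation*}
converges to $\sup_\chi\inf_Q\mathcal P_\nu(\chi,Q)$.
\end{lemma}

\section{Interpolation approach}\label{sec:interp}

\subsection{Hopping ensembles and baths}

Write $c_i=(\psi_i^1+i\psi_i^2)/2$ with Majorana operators $\psi^a_i$, so that $\sigma_i^z=i\psi^1_i\psi^2_i$. Let $\pi_1,\pi_2,\pi_3$ be the Pauli matrices acting on the index $a$, and define the real orthogonal matrices
\begin{equation*}
e^0=i\pi_2,\quad e^1=1,\quad e^2=\pi_1,\quad e^3=\pi_3 .
\end{equation*}
We replace the hopping term of \eqref{eq:H} by
\begin{equation*}
\sum_{i<j}\sum_{m=0}^3\sqrt{\frac{w_m}{N}}\,g^m_{ij}B^m_{ij},\qquad
B^m_{ij}=i\sum_{a,b}e^m_{ab}\psi^a_i\psi^b_j,
\end{equation*}
with independent standard Gaussians $g^m_{ij}$. We mostly use the two-parameter family
\begin{equation}
w_0=\frac{u-3v}{4},\qquad w_1=w_2=w_3=\frac{u+v}{4},
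\label{eq:uv}
\end{equation}
defined on the wedge $-u\le v\le u/3$. Since $B^0_{ij}=2(c_i^\dagger c_j+c_j^\dagger c_i)$, the model \eqref{eq:H} lies on the edge $v=-u$, with $u=t^2/4$. The other ensembles contain complex hopping and pairing. We also allow a uniform field $-\mu\sum_i\sigma^z_i$ with $|\mu|\le1$. It is zero unless it is displayed.

With $O(\tau)=e^{\tau H}Oe^{-\tau H}$, the matrix Green function is
\begin{equation*}
\sG^{ab}(\tau)=\frac1N\sum_i\E\langle\psi^a_i(\tau)\psi^b_i\rangle .
\end{equation*}
By the Lehmann representation it belongs to the convex set $\cK$ of kernels
\begin{equation*}
\Gamma(\tau)=\int\frac{2e^{-E\tau}}{1+e^{-E}}\,M(dE),
\end{equation*}
where $M$ is a measure with positive semidefinite $2\times2$ values, $M(-dE)=M(dE)^T$, and $M(\mathbb R)=1$. We decompose $\Gamma=\Gamma_0+\vec\Gamma\cdot\vec\pi$ into four real functions. The scalar part $\Gamma_0$ again lies in $\cK$.

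Call a kernel finite if $M$ has finite support. The finite scalar kernels are the functions $2G$ with $G$ as in \eqref{eq:G}. The integrand above is continuous in $E$ as an element of $L^2[0,1]$, and it tends to zero as $|E|\to\infty$. Rounding $E$ to finer and finer symmetric grids therefore gives compact convex sets $\cK_n$ of finite kernels that approximate $\cK$ uniformly in $L^2$. In particular, $\cK$ is totally bounded.

Every nonnegative multiple $\Delta$ of a finite kernel is the correlator $\Delta^{ab}(\tau)=\langle\varphi^b(\tau)\varphi^a\rangle$ of two Hermitian fields in a finite free fermion bath. To see this, write each atom of $M$ as a sum of rank one matrices and use one mode for each. We attach an independent copy of the bath to every site through $i\sum_a\psi^a_i\varphi_i^a$, and divide the partition function by that of the free baths. The resulting pressure is denoted $p_N(u,v;\Delta)$.

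By Wick's theorem, the baths only insert the factor
\begin{equation}
\exp\sum_{i,a,b}\int_{\tau>\tau'}\Delta^{ba}(\tau-\tau')\,\psi^a_i(\tau)\psi^b_i(\tau')
\label{eq:wick}
\end{equation}
under the time ordering. The pressure is thus a smooth function of $\Delta$. Its variation under a change $\Delta'$ is
\begin{equation}
(\Delta',\sG):=(\Delta'_0,\sG_0)+(\vec\Delta',\vec\sG).
\label{eq:grad}
\end{equation}
In particular, it is Lipschitz in $\Delta$, uniformly in $N$.

\subsection{Factorization}

The derivative of the pressure with respect to $w_m$ is a four-point function. To factorize it we attach weak probes to every site,
\begin{equation*}
\sum_i\sum_{k=1}^{L}\big[k\,f_{ik}^\dagger f_{ik}+\varepsilon(c_i^\dagger f_{ik}+f_{ik}^\dagger c_i)\big]-N\sum_{r=1}^{4L}\gamma_rA_r .
\end{equation*}
The $A_r$ are the operators $N^{-1}\sum_i i\psi^a_i\zeta_{ik}$, where $\zeta_{ik}$ is one of the two Majorana components of $f_{ik}$. Let $P_N$ be the pressure with probes, normalized by the free probe partition function. We maximize $P_N-\lambda|\gamma|^2$ over $\gamma\in\mathbb R^{4L}$. Using the curvature at a maximum to obtain concentration is an idea from Mourrat's work on classical spin glasses~\cite{Mourrat}.

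\begin{lemma}\label{lem:fact}
Fix a bound on $J$, $h_z$, $h_T$, the $w_m$ and $\Delta^{aa}(0)$. For every $\delta>0$ there are $L,\varepsilon,\lambda$ such that the following hold for all large $N$, uniformly in these parameters and in the bath.

(a) $|\max_\gamma\{P_N-\lambda|\gamma|^2\}-p_N|\le\delta$.

(b) At every maximizer $\gamma$, with $\sG$ the Green function in the presence of the probes,
\begin{equation*}
\Big|\frac{\partial P_N}{\partial w_m}-\frac14\int_0^1\Tr\big[(e^m)^T\sG\,e^m\sG^T\big]d\tau\Big|\le\delta .
\end{equation*}

(c) If $J_{ij}$ and $g^0_{ij}$ are given a correlation coefficient $\varrho$, then (a) still holds, and $|\partial_\varrho P_N|\le\delta$ at every maximizer.
\end{lemma}

The proof is in Appendix~\ref{app:fact}. The traces in (b) equal
\begin{align}
m=0:&\quad 2(\sG_0^2-\sG_1^2-\sG_2^2-\sG_3^2),\nonumber\\
m=1:&\quad 2(\sG_0^2+\sG_1^2-\sG_2^2+\sG_3^2),\nonumber\\
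m=2:&\quad 2(\sG_0^2+\sG_1^2+\sG_2^2-\sG_3^2),\nonumber\\
m=3:&\quad 2(\sG_0^2-\sG_1^2+\sG_2^2+\sG_3^2).
\label{eq:forms}
\end{align}
For the family \eqref{eq:uv} this gives, up to errors $O(\delta)$,
\begin{equation}
\partial_uP_N=\tfrac12\|\sG_0\|^2,\qquad \partial_vP_N=\tfrac12\|\vec\sG\|^2 .
\label{eq:duv}
\end{equation}

We use these relations through the envelope theorem. If $F(s,x)$ and $\partial_sF$ are continuous and $x$ ranges over a compact set, then $\max_xF$ is Lipschitz in $s$. At almost every $s$, its derivative equals $\partial_sF$ at any maximizer. Together with (a), this shows that $p_N$ is nondecreasing in $v$ and independent of $\varrho$, up to terms that vanish as $N\to\infty$.

\subsection{Replacing the hopping by baths}

According to \eqref{eq:duv}, increasing $(u,v)$ by $(u_1,v_1)$ generates the quadratic form $u_1\|\sG_0\|^2+v_1\|\vec\sG\|^2$. When this form is convex, the added couplings can be exchanged for baths, whatever else the Hamiltonian contains. The argument is an adaptive interpolation, in the spirit of Refs.~\onlinecite{Barbier,MourratPanchenko}.

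\begin{proposition}\label{prop:bath}
Let $(u,v)$ lie in the wedge and let $0<v_1\le u_1/3$. For any $|\mu|\le1$,
\begin{equation}
p_N(u+u_1,v+v_1)=\sup_{\Delta}\{p_N(u,v;\Delta)-\cR(\Delta)\}+o(1),
\label{eq:HL}
\end{equation}
where $\Delta$ runs over the finite kernels in $u_1\cK$ and
\begin{equation*}
\cR(\Delta)=\frac{\|\Delta_0\|^2}{2u_1}+\frac{\|\vec\Delta\|^2}{2v_1}.
\end{equation*}
\end{proposition}

\begin{proof}
Fix $\delta$ and choose the probes by Lemma~\ref{lem:fact}. Choose $n$ so that $\cK_n$ approximates $\cK$ within $\delta$. For $s\in[0,1]$ let $U(s)$ be the maximum of
\begin{align*}
F={}&P_N\big(u+su_1,v+sv_1;(1-s)\Delta\big)\\
&-(1-s)\cR(\Delta)-\lambda|\gamma|^2
\end{align*}
over $\Delta\in u_1\cK_n$ and $\gamma$. Up to $O(\delta)$, $U(1)$ is the left side of \eqref{eq:HL} and $U(0)$ is the right side.

Consider a maximizer at some $s<1$, with Green function $\sG$, and put
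\begin{equation*}
\Delta^*=u_1\sG_0+v_1\vec\sG\cdot\vec\pi=v_1\sG+(u_1-v_1)\sG_0 .
\end{equation*}
This kernel lies in $u_1\cK$ by convexity. Equations \eqref{eq:grad} and \eqref{eq:duv} give
\begin{align*}
\partial_sF&=\cR(\Delta^*)-(\Delta,\sG)+\cR(\Delta)+O(\delta)\\
&=\cR(\Delta^*-\Delta)+O(\delta).
\end{align*}

Now move $\Delta$ along the segment toward a point of $u_1\cK_n$ within $O(\delta)$ of $\Delta^*$. The derivative of $F$ in this direction is
\begin{equation*}
(1-s)\big[2\cR(\Delta^*-\Delta)+O(\delta)\big].
\end{equation*}
It cannot be positive at a maximum. Since $\cR\ge0$, we conclude that $\cR(\Delta^*-\Delta)=O(\delta)$. Hence $U'(s)=O(\delta)$ almost everywhere, and $U(1)-U(0)=O(\delta)$.
\end{proof}

The relation $\Delta\approx\Delta^*$ found here is the DMFT self-consistency condition.

\section{Exact free energy}\label{sec:free}

Proposition~\ref{prop:bath} does not apply directly to real hopping, which has $v=-u$. We first compute the pressure for small positive $v$, and then show that it does not change as $v$ is lowered. Throughout, $u=t^2/4>0$ and
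\begin{equation*}
S_N=\sup_G\Big\{p_N(0,0;2uG)-\frac{t^2}{2}\|G\|^2\Big\}.
\end{equation*}

\subsection{Local symmetry}

\begin{lemma}\label{lem:sym}
There is a constant $C$, depending only on $u$, such that for all finite $\Delta\in u\cK$ and $|\mu|\le1$,
\begin{equation*}
p_N(0,0;\Delta,\mu)\le p_N(0,0;\Delta_0,0)+C\big(\|\vec\Delta\|^2+\mu^2\big).
\end{equation*}
\end{lemma}

\begin{proof}
Apply $\psi_i\to e\,\psi_i$ at one site, with $e\in\{e^0,\dots,e^3\}$. This multiplies $\sigma^z_i$ by $\det e$ and changes $\theta_i$. The joint law of the $J_{ij}$, $h_i$ and $\theta_i$ absorbs both changes. Without hopping, the pressure is therefore unchanged if we replace $(\Delta,\mu)$ at each site by $(e\Delta e^T,\mu\det e)$, with $e$ chosen independently and uniformly. The mean of this pair over $e$ is $(\Delta_0,0)$.

Starting from $(\Delta_0,0)$ everywhere, switch on these random parameters one site at a time. By \eqref{eq:wick}, each step multiplies the partition function by the Gibbs average of a time-ordered exponential. Time-ordered correlators of operators of norm one are bounded by one, by H\"older's inequality. The term of order $k$ is thus at most $b^k/k!$, where $b=C'(\|\vec\Delta\|+|\mu|)$.

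The first order term vanishes on averaging over $e$. By Jensen's inequality, each step raises the mean logarithm by at most $\ln(e^b-b)\le b^2e^b/2$. Since $b$ is bounded in terms of $u$, the claim follows.
\end{proof}

Put $v_0=\min\{u/3,1/(2C)\}$, and apply Proposition~\ref{prop:bath} at the base point $(0,0)$ with $(u_1,v_1)=(u,v)$. For $0<v\le v_0$, the penalty on $\vec\Delta$ outweighs the gain allowed by Lemma~\ref{lem:sym}. Only scalar kernels matter, and we obtain
\begin{align}
p_N(u,v)&=S_N+o(1),\label{eq:small}\\
p_N(u,v;0,\mu)&\le S_N+C\mu^2+o(1).\label{eq:mu}
\end{align}

\subsection{Continuation to real hopping}

\begin{proposition}\label{prop:flat}
Equation \eqref{eq:small} holds for all $-u\le v\le v_0$.
\end{proposition}

\begin{proof}
The functions $v\mapsto p_N(u,v)$ are uniformly bounded and uniformly Lipschitz. It suffices to show that every subsequential limit $\Phi(v)$ is constant on $[-u,v_0]$. By \eqref{eq:small} it is constant on $[0,v_0]$. Let $[v_*,v_0]$ be the largest interval of this form on which it is constant, and suppose that $v_*>-u$.

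Choose $0<u_1\le\frac67(u+v_*)$. Since $v_*\le0$, the point $(u-u_1,\,v_*-u_1/6)$ lies in the wedge. Proposition~\ref{prop:bath}, applied at this base point, represents
\begin{equation*}
\Psi(v_1)=\Phi(v_*-u_1/6+v_1),\qquad 0<v_1\le u_1/3,
\end{equation*}
as a limit of suprema over a set that does not depend on $v_1$. Each function under the supremum is affine and nonincreasing in $1/v_1$. Hence $\Psi$ is convex and nonincreasing as a function of $1/v_1$.

Now $\Psi$ is constant on an interval just above $v_1=u_1/6$. A convex nonincreasing function that is constant on an interval stays constant to the right of it. So $\Psi$ takes the same value for all smaller $v_1$, and $\Phi$ is constant down to $v_*-u_1/6$. This contradicts the definition of $v_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t=0$ the claim follows from Lemmas~\ref{lem:pos} and \ref{lem:parisi}. For $t\neq0$, Proposition~\ref{prop:flat} at $v=-u$ gives $p_N=S_N+o(1)$.

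The bath in $H_G$ has the scalar Majorana kernel $t^2G/2=2uG$. Without hopping, the sites interact only through the commuting operators $\sigma^z_i$, and the trace factorizes over sites in each term of the Dyson series. By Lemma~\ref{lem:pos}, $p_N(0,0;2uG)$ is therefore the quantity in Lemma~\ref{lem:parisi} with $\nu=\nu_G$. It converges to $\sup_\chi\inf_Q\mathcal P_{\nu_G}$.

These functions of $G$ are uniformly Lipschitz on a totally bounded set. The convergence is therefore uniform in $G$, and $S_N$ converges to \eqref{eq:main}.
\end{proof}

Complex Hermitian hopping with $\E|t_{ij}|^2=t^2/N$ has the same limit. It corresponds to $w_0=w_1=u/2$ and $w_2=w_3=0$. By \eqref{eq:forms} and Lemma~\ref{lem:fact}, the pressure is asymptotically nondecreasing along the straight lines in $w$ from real hopping to complex hopping, and from there to $(u,0)$. Both ends converge to $p$. In this case the phases $\theta_i$ can be absorbed in the hopping, so the transverse field may be taken uniform.

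\section{Application to electron glasses}\label{sec:tV}

The disordered $t-V$ model~\cite{Pastor,Lovas,KZL} has no randomness in its hopping or its repulsion $V>0$,
\begin{align}
H_z={}&\frac1{\sqrt z}\sum_{\langle ij\rangle}\big[-t(c_i^\dagger c_j+c_j^\dagger c_i)+V\delta n_i\delta n_j\big]\nonumber\\
&+\sum_i\epsilon_i\,\delta n_i .
\label{eq:tV}
\end{align}
Here $\delta n_i=\sigma^z_i/2$, and the $\epsilon_i$ are independent centered Gaussians of variance $W^2$. We realize the Bethe lattice as the random graph in which each pair of sites is joined independently with probability $z/N$. Let $p_{N,z}$ be the pressure, averaged also over the graph.

\begin{theorem}\label{thm:graph}
Let $p$ be given by \eqref{eq:main} with $J=V/4$, $h_z=W/2$ and $h_T=0$. Then
\begin{equation*}
\limsup_{N\to\infty}|p_{N,z}-p|\le\frac{(|t|+V/4)^3}{2\sqrt z}.
\end{equation*}
\end{theorem}

\begin{proof}
We follow the route from sparse graphs to Gaussian couplings of Ref.~\onlinecite{DMS}, using the quantum Lindeberg argument of Ref.~\onlinecite{Crawford}. Let $O_{ij}$ be the operator in square brackets in \eqref{eq:tV}. Its norm is at most $K=|t|+V/4$. Write its random coefficient as $\sqrt z/N+X_{ij}$. Then $X_{ij}$ is centered, has variance $N^{-1}(1-z/N)$, and satisfies $\E|X_{ij}|^3\le1/(N\sqrt z)$.

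The third derivative of the logarithm of the partition function in $X_{ij}$ is at most $6K^3$ in modulus. Replace the $X_{ij}$ one at a time by centered Gaussians of variance $1/N$. By Taylor's formula, this changes the pressure by at most $K^3/(2\sqrt z)+o(1)$.

The mean part of the Hamiltonian is
\begin{equation*}
\frac{\sqrt z}{N}\sum_{i<j}O_{ij}=\frac{V\sqrt z}{8}N\bar\sigma^2+O(\sqrt z),\qquad
\bar\sigma=\frac1N\sum_i\sigma^z_i,
\end{equation*}
where the error is in operator norm. We have used that the uniform hopping matrix has rank one, apart from its diagonal. The rest of the Hamiltonian is \eqref{eq:H} with $J_{ij}$ and $t_{ij}$ perfectly correlated. By Lemma~\ref{lem:fact}(c) this correlation does not affect the limiting pressure, also in a uniform field $\mu$.

It remains to remove the nonnegative term $V\sqrt zN\bar\sigma^2/8$. By the Peierls-Bogoliubov inequality it lowers the pressure by at most $V\sqrt z\,\E\langle\bar\sigma^2\rangle/8$, with the average taken in its absence. Let $Z(\mu)$ be the partition function of that model in the field $\mu$. Since $\bar\sigma$ commutes with the Hamiltonian, Jensen's inequality gives, for $0<\mu\le1$,
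\begin{equation*}
\E\langle|\bar\sigma|\rangle\le\frac1{\mu N}\,\E\ln\frac{Z(\mu)+Z(-\mu)}{Z(0)}\le C\mu+o(1).
\end{equation*}
The last step uses the concentration of $N^{-1}\ln Z$, monotonicity in $v$, Eq.~\eqref{eq:mu} and Proposition~\ref{prop:flat}. As $\mu$ is arbitrary, $\E\langle\bar\sigma^2\rangle\to0$.
\end{proof}

The last estimate also shows that, for $h_T=0$, the density of \eqref{eq:H} concentrates at $1/2$ at every positive temperature. There is no coexistence of states with different mean densities, even in the glass phase.

\section{Discussion}\label{sec:conclusions}\label{sec:disc}

We have shown that DMFT combined with Parisi's scheme gives the exact free energy of a quantum glass with hopping fermions, in the glassy as well as the liquid regime. The result covers both models solved numerically in Ref.~\onlinecite{KZL}, and it extends the Parisi formula of Ref.~\onlinecite{MW} to non-commuting random interactions. The variational form also says which solution of the DMFT equations fixes the free energy when there are several. Because the entropy per site is bounded, the ground state energy per site converges as well, to the zero temperature limit of the free energy.

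Two facts drive the proof. First, the Pauli principle prevents the hopping operators from freezing, so that all replica symmetry breaking stays in the density channel, where the weights can be made positive. Second, the pressure is convex in the inverse variance $1/v_1$. This carries a symmetry of the model without hopping over to the model with real hopping.

The results have limits. We do not prove that the optimal $Q(x)$ is a constant kernel, or that the optimal $\chi$ is invariant under time translations. Both are assumed in the numerical work, so \eqref{eq:main} ranges over a larger set of order parameters than is used there. We do not prove uniqueness of the optimizers or locate the phase boundary. Half filling is essential to Lemma~\ref{lem:sym}, and Theorem~\ref{thm:graph} concerns graphs with independent edges rather than regular graphs. The quantum Heisenberg glass is not covered, since all of its exchange channels can freeze.

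\appendix

\section{Factorization of four-point functions}\label{app:fact}

We prove Lemma~\ref{lem:fact}, with errors $O(\delta)$ in place of $\delta$. The parameters are chosen in the order $\delta$, $L$, $\varepsilon=\delta/L$, $\lambda\ge1/\varepsilon$, and finally $N$. Constants $C$ depend only on the fixed bounds, and constants $C_L$ may also depend on $\delta$ and $L$.

At a maximizer, $2\lambda\gamma_r=\E\langle A_r\rangle$, so $|\gamma_r|\le1/(2\lambda)$. The coupling to the probes then has norm at most $CNL\varepsilon$, and $\lambda|\gamma|^2\le L\varepsilon$. This proves (a).

\subsection{Two bounds}

Let $H$ include the baths and probes, and let $\rho$ be its Gibbs state, with $\Tr\rho=1$. Set
\begin{equation*}
\|R\|_\rho^2=\max\{\langle R^\dagger R\rangle,\langle RR^\dagger\rangle\}.
\end{equation*}
Consider a trace of operators of norm at most one, separated by nonnegative powers of $\rho$ whose exponents add up to one. By H\"older's inequality its modulus is at most one. Now let one of the operators be an arbitrary $R$, and suppose that the exponents on the two sides of $R$ add up to at least $1/2$. Then
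\begin{equation}
|\Tr(\cdots)|\le\|R\|_\rho .
\label{eq:holder}
\end{equation}
Indeed, H\"older's inequality bounds the trace by the Hilbert-Schmidt norm of $\rho^aR\rho^b$ for some $a,b\ge0$ with $a+b=1/2$. This norm is at most $\|R\|_\rho$, by the weighted arithmetic-geometric mean inequality in the eigenbasis of $\rho$.

Next we bound commutators. The Ising terms contribute to $[H,\psi_i^a]$ a Majorana operator times $\pm2i\ell_i$, where
\begin{equation*}
\ell_i=\sum_{j\ne i}J_{ij}\sigma^z_j+h_i+\mu .
\end{equation*}
The field $\ell_i$ commutes with $\psi_i^a$ and with the probes. Moreover $\E\sum_i\langle\ell_i^2\rangle\le CN$, because the squared operator norm of the matrix $J_{ij}$ has bounded mean. The remaining contributions are linear in fermion operators, and their norm is at most
\begin{equation*}
C+C\Big(\frac1N\sum_{j,m}(g^m_{ij})^2\Big)^{1/2}.
\end{equation*}
For the bath we have used $(\varphi^a)^2=\Delta^{aa}(0)$. Therefore
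\begin{equation}
\frac1N\sum_i\E\|[H,\psi^a_i]\|_\rho\le C,\qquad \E\|[H,A_r]\|_\rho\le C_L .
\label{eq:comm}
\end{equation}

\subsection{Concentration of the probe observables}

Fix $r$, put $\tilde A=A_r-\langle A_r\rangle$, and let $\kappa(\tau)=\langle\tilde A(\tau)\tilde A\rangle$. The second order condition at the maximum reads
\begin{equation*}
N\,\E\int_0^1\kappa(\tau)\,d\tau\le2\lambda .
\end{equation*}
The function $\kappa$ is nonnegative and convex, and $|\kappa'(0)|\le2\|[H,A_r]\|_\rho$. For $0<s\le1$ it follows that
\begin{equation*}
\E\kappa(0)\le\frac{2\lambda}{Ns}+C_Ls .
\end{equation*}
Thus $\E\langle\tilde A^2\rangle\to0$.

Maximality also gives, for either sign of $s$,
\begin{equation*}
P_N(\gamma_r+s)-P_N(\gamma_r)\le s\,\E\langle A_r\rangle+\lambda s^2 .
\end{equation*}
The pressure of a single sample is convex in $\gamma_r$ and has variance $O(1/N)$. Bounding its derivative by difference quotients yields
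\begin{equation*}
\E\big|\langle A_r\rangle-\E\langle A_r\rangle\big|\le2\lambda s+\frac{C}{s\sqrt N},\qquad s>0 .
\end{equation*}
Together these estimates give, uniformly in the parameters,
\begin{equation}
\E\big\|A_r-\E\langle A_r\rangle\big\|_\rho\to0 .
\label{eq:conc}
\end{equation}

\subsection{Equation of motion}

Fix $\tau\in[1/2,1)$ and indices $a,b,b'$. Let $O_i$ be an odd operator associated with site $i$, and let an overline denote $\E$ together with the average over all $i$ and $j$. For $0\le s\le\tau$ define
\begin{align*}
K_O(s)&=\overline{\Tr\big[\rho^{1-\tau}\psi^b_j\psi^a_i\,\rho^{\tau-s}O_i\,\rho^s\psi_j^{b'}\big]},\\
k_O(s)&=\overline{\Tr\big[\rho^{1-\tau}\psi^a_i\,\rho^{\tau-s}O_i\,\rho^s\big]},
\end{align*}
and for $\tau<s\le1$ define
\begin{align*}
K_O(s)&=\overline{\Tr\big[\rho^{1-s}O_i\,\rho^{s-\tau}\psi^b_j\psi^a_i\,\rho^\tau\psi_j^{b'}\big]},\\
k_O(s)&=-\overline{\Tr\big[\rho^{1-s}O_i\,\rho^{s-\tau}\psi^a_i\,\rho^\tau\big]}.
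\end{align*}
The connected part is
\begin{equation*}
D_O(s)=K_O(s)-k_O(s)\,\sG^{bb'}(\tau).
\end{equation*}
It is linear in $O$, and $D_O'=D_{[H,O]}$ on each of the two intervals. For $O=c$ and $O=c^\dagger$ we have $|D_O|\le2$. By \eqref{eq:holder} and \eqref{eq:comm}, these two functions are Lipschitz on $[0,\tau]$ with constant $C$. Our aim is to show that they are small at $s=0$.

Take $O_i=f_{ik}$, abbreviated $f$. It anticommutes with every $\psi$, so $D_f$ is continuous at $s=\tau$ and $D_f(1)=-D_f(0)$. The commutator $[H,f_{ik}]$ equals $-kf_{ik}-\varepsilon c_i$, up to an operator of norm $O(1/\lambda)$. Hence
\begin{equation*}
D_f'=-kD_f-\varepsilon D_c+O(1/\lambda).
\end{equation*}
Extend $D_c$ antiperiodically. Solving this equation gives
\begin{equation}
D_f(\tau)=-\varepsilon\int_0^1\frac{e^{-ks}}{1+e^{-k}}\,D_c(\tau-s)\,ds+O(1/\lambda).
\label{eq:eom}
\end{equation}

On the other hand, with $A=N^{-1}\sum_i\psi^a_if_{ik}$,
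\begin{equation*}
D_f(\tau)=\overline{\Tr\big[\rho^{1-\tau}\psi^b_j\,(A-\E\langle A\rangle)\,\rho^\tau\psi^{b'}_j\big]}.
\end{equation*}
The operator $A$ is a linear combination of two of the $A_r$. By \eqref{eq:holder} and \eqref{eq:conc}, $D_f(\tau)\to0$. The same argument with $f^\dagger$ gives \eqref{eq:eom} for $D_{c^\dagger}$, with $k$ and $\varepsilon$ replaced by $-k$ and $-\varepsilon$.

By the Weierstrass theorem, the functions $e^{-ks}$ with $k\ge1$ span a dense subspace of $L^1[0,1]$, and so do the functions $e^{ks}$. The normalized indicators $\delta^{-1}1_{[\tau-\delta,\tau]}$, for $\tau\in[1/2,1]$ and $\delta<1/2$, form a compact subset of $L^1$. Choose $L$ so that all of them are approximated within $\delta$ by either family with $k\le L$, with bounded coefficients. Then \eqref{eq:eom} and the Lipschitz bound give
\begin{equation*}
|D_c(0)|+|D_{c^\dagger}(0)|\le C\delta+\frac{C_L}{\varepsilon}\Big(\frac1\lambda+o(1)\Big).
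\end{equation*}
For large $\lambda$ and $N$ this is $O(\delta)$. Taking linear combinations, we obtain
\begin{equation}
\overline{\big\langle(i\psi^a_i\psi^b_j)(\tau)\,i\psi^{a'}_i\psi^{b'}_j\big\rangle}
=\sG^{aa'}(\tau)\,\sG^{bb'}(\tau)+O(\delta).
\label{eq:factor}
\end{equation}
The terms with $i=j$ contribute $O(1/N)$.

\subsection{Derivatives of the pressure}

Gaussian integration by parts gives
\begin{equation*}
\frac{\partial P_N}{\partial w_m}=\frac1{2N^2}\sum_{i<j}\E\Big[\int_0^1\!\langle B^m_{ij}(\tau)B^m_{ij}\rangle\,d\tau-\langle B^m_{ij}\rangle^2\Big].
\end{equation*}
The covariance matrix of $2N$ Majorana operators has operator norm at most one in any state. Hence $\sum_{i<j}\langle B^m_{ij}\rangle^2\le CN$, and the last term is negligible. This is the mechanism behind the absence of glassiness in Ref.~\onlinecite{Anschuetz}. The integrand of the first term and the trace in (b) are both symmetric under $\tau\to1-\tau$. So \eqref{eq:factor} proves (b).

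For (c), note that $\partial_\varrho P_N$ is a bounded multiple of
\begin{equation*}
\frac1{N^2}\sum_{i<j}\E\Big[\int_0^1\!\langle(\sigma^z_i\sigma^z_j)(\tau)B^0_{ij}\rangle\,d\tau-\langle\sigma^z_i\sigma^z_j\rangle\langle B^0_{ij}\rangle\Big].
\end{equation*}
The last term is $O(N^{-1/2})$ by the Cauchy-Schwarz inequality. For the first term, repeat the preceding subsection with $\psi^b_j\psi^a_i$ replaced by $\sigma^z_j\sigma^z_i$ and with $D_O=K_O$. The operator $A-\E\langle A\rangle$ is replaced by $N^{-1}\sum_i\sigma^z_if_{ik}$. This has norm $N^{-1/2}$, because the $\sigma_i^zf_{ik}$ obey the canonical anticommutation relations. The averaged integrand is therefore $O(\delta)$ for $\tau\ge1/2$. Its values at $\tau$ and $1-\tau$ are complex conjugates, which completes the proof.

\section{Positivity of the local weights}\label{app:pos}

We prove Lemma~\ref{lem:pos} by mapping the local problem to a chain, as in Ref.~\onlinecite{Yoo}. A phase rotation sets $\theta=0$. The Majorana kernel of the bath is scalar. By \eqref{eq:wick} we may therefore use two independent baths, one coupled to $\psi^1$ and one to $\psi^2$. The transverse field couples $\eta$ to $\psi^1$ only.

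The quadratic Hamiltonian thus splits into two parts, each given by a real antisymmetric matrix. Bring the two matrices to tridiagonal form by orthogonal transformations that fix $\psi^1$ and $\psi^2$, respectively. Joining the parts through $\sigma^z=i\psi^1\psi^2$ gives one open Majorana chain. Its bond operators $b_l$ satisfy
\begin{equation*}
b_0=\sigma^z,\qquad H_G=-\sum_{l\ne0}a_lb_l+\text{const}.
\end{equation*}
By changing the signs of the Majorana operators, working outward from the central bond, we may assume that all $a_l\ge0$.

Each $b_l$ squares to one, anticommutes with $b_{l\pm1}$ and commutes with the other bonds. Every nonempty product of distinct bonds is traceless. These rules determine the normalized trace of any word in the $b_l$. They are also obeyed by the operators
\begin{equation*}
b_{2l}=s^z_{l-1}s^z_l,\qquad b_{2l+1}=s^x_l
\end{equation*}
of an open chain of Pauli spins. In this representation $b_0$ is diagonal, and the off-diagonal matrix elements of $-H_G$ are nonnegative. The expansion in the $s^x_l$ therefore defines a finite positive measure on trajectories of the $s^z_l$. After normalization by the free bath, its image under $\xi=s^z_{-1}s^z_0$ is $\nu_G$.

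\section{Parisi formula for path-valued spins}\label{app:parisi}

We prove Lemma~\ref{lem:parisi} by discretizing imaginary time, following the strategy of Ref.~\onlinecite{MW}. We may assume that $\nu$ is a probability measure.

\subsection{Finite dimension}

We use the following theorem of Chen (Ref.~\onlinecite{Chen}, Theorem 1.2), a form of Panchenko's formula~\cite{PanchenkoVector}. Let the spins have a common law on the unit ball of $\mathbb R^D$. Let the energy be a centered Gaussian process with covariance $N\Xi(R)$, where $R=N^{-1}\sum_i\xi_i\xi_i'^T$. Assume that $\Xi$ is convex with locally Lipschitz gradient, that $\Xi(0)=0$ and $\Xi(R)=\Xi(R^T)$, and that $\Xi$ and $\nabla\Xi$ are increasing on positive semidefinite matrices. Then the pressure converges to
\begin{equation*}
\sup_{Y\ge0}\inf_Q\Big\{X+\frac12\int_0^1\Theta(Q(x))\,dx-\frac12\Xi^*(2Y)\Big\}.
\end{equation*}
Here $\Theta(Q)=Q\cdot\nabla\Xi(Q)-\Xi(Q)$, and
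\begin{equation*}
\Xi^*(Y)=\sup_{R\ge0}\{Y\cdot R-\Xi(R)\}.
\end{equation*}
The term $X$ is $\E\phi_0(y_0)$ from the recursion \eqref{eq:flow}, with $y_0+\dots+y_l$ of covariance $\nabla\Xi(Q_l)$ and with the quadratic form $Y-\nabla\Xi(Q_n)/2$ in $\phi_n$.

In our case, up to a bounded error in the covariance,
\begin{equation*}
\Xi(R)=\tfrac12J^2\|R\|^2+h_z^2(1,R1).
\end{equation*}
Put $2Y=h_z^2|1\rangle\langle1|+J^2\chi$. Then $\Xi^*(2Y)=J^2\|\chi_+\|^2/2$, and replacing $\chi$ by its positive part $\chi_+$ can only increase $X$. The formula becomes $\sup_\chi\inf_Q\mathcal P_\nu$.

Let $\Pi_D$ average a function over each of $D$ equal time intervals, and let $\nu_D$ be the image of $\nu$. For $\nu_D$, the first term of \eqref{eq:P} depends only on the compressions of $\chi$ and $Q$ by $\Pi_D$. Compression does not increase norms. The lemma therefore holds for $\nu_D$.

\subsection{Continuum limit}

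Put $\omega(\xi)=\|\xi-\Pi_D\xi\|$. By dominated convergence, $\int e^{\Lambda\omega}d\nu\to1$ as $D\to\infty$, for every fixed $\Lambda$.

Interpolate between independent Gaussian energies evaluated at $\xi$ and at $\Pi_D\xi$. Their covariances differ by at most $C\sum_i[\omega(\xi_i)+\omega(\xi_i')]$. The derivative of the pressure is thus bounded by $C\,\E\langle\bar\omega\rangle$, where $\bar\omega=N^{-1}\sum_i\omega(\xi_i)$. Jensen's inequality and the annealed bound give
\begin{equation}
\Lambda\,\E\langle\bar\omega\rangle\le\frac1N\E\ln\langle e^{\Lambda N\bar\omega}\rangle\le C+\ln\int e^{\Lambda\omega}d\nu .
\label{eq:ent}
\end{equation}
Let $D\to\infty$ and then $\Lambda\to\infty$. The pressures for $\nu_D$ and $\nu$ become equal, uniformly in $N$.

For the variational formula, represent $\E\phi_0(y_0)$ by a Ruelle probability cascade~\cite{PanchenkoBook}, and put $q^2=\int_0^1\|Q(x)\|^2dx$. Jensen's inequality, applied to $\nu$ for the lower bound and to $\E$ for the upper bound, gives
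\begin{equation}
-\tfrac12J^2q\le\E\phi_0(y_0)\le\tfrac12h_z^2+\tfrac12J^2\|\chi\| .
\label{eq:apriori}
\end{equation}
For both $\nu$ and $\nu_D$, we may therefore restrict first $\|\chi\|$ and then $q$ to a bounded range independent of $D$.

Interpolate again between $\xi$ and $\Pi_D\xi$, now in the cascade fields and in the quadratic form. The variance of the field cancels the term with $Q_n$. What remains involves $\chi$, and the operator $Q(x)$ at the branching level of two cascade replicas. The law of this level is unchanged by the Gibbs reweighting~\cite{PanchenkoBook}. By the Cauchy-Schwarz inequality, the derivative is therefore at most
\begin{equation*}
C(\|\chi\|+q)\,\big(\E\langle\omega^2\rangle\big)^{1/2}.
\end{equation*}
Since $\omega\le1$ and \eqref{eq:apriori} holds along the interpolation, the estimate \eqref{eq:ent} applies with $N=1$. Hence $\mathcal P_{\nu_D}\to\mathcal P_\nu$ uniformly on the relevant range, which proves the lemma.

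\end{document}
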